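\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]

\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\sign}{\mathop{\rm sign}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{A short proof of the $L^1$ theory\\ for a fractional porous medium equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of de Pablo, Quir\'os, Rodr\'{\i}guez and V\'azquez on the equation
$$
\partial_t u+(-\Delta)^{1/2}(|u|^{m-1}u)=0,\qquad x\in\R^N,\ t>0,
$$
with $m>(N-1)/N$, $N\ge1$ and integrable data. It covers existence, uniqueness, contraction, conservation of mass, the smoothing effect and integrability of $\partial_tu$, as well as positivity and H\"older continuity of nonnegative solutions. The last two properties follow together from one differential inequality, obtained by evaluating the equation at two points. No De Giorgi or Moser iteration, Harnack inequality or nonlinear semigroup theory is used.
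\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
\partial_tu+(-\Delta)^{1/2}(|u|^{m-1}u)=0,&\qquad x\in\R^N,\ t>0,\\[2mm]
u(x,0)=f(x),&\qquad x\in\R^N,
\end{array}
\right.
\end{equation}
where $N\ge1$, $m>m_*=(N-1)/N$, and $f\in L^1(\R^N)$ may change sign. De Pablo, Quir\'os, Rodr\'{\i}guez and V\'azquez \cite{PQRV1} proved that it generates a semigroup of order-preserving contractions in $L^1$, that solutions keep their mass and become bounded at once, and that nonnegative solutions are strong, positive and H\"older continuous. Our aim is to prove all of this from textbook analysis.

\medskip
\noindent{\sc Earlier proofs.} In \cite{PQRV1} solutions are built from elliptic problems in half-balls and the Crandall--Liggett theorem. Boundedness comes from Moser iteration if $m>1$ and from De Giorgi iteration if $m\le1$. Positivity comes from reflection and Hopf's lemma if $m>1$, and from a weak Harnack inequality if $m<1$. H\"older continuity is taken from Athanasopoulos and Caffarelli \cite{AC}, whose proof uses De Giorgi's method. The theory was extended to all fractional orders in \cite{PQRV2}.

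Several of these steps have since received other proofs, usually in greater generality. Bounded distributional solutions are treated in \cite{dTEJ}, and uniqueness of very weak solutions for $m<1$ in \cite{BPQ}. Green functions give the smoothing effect without Moser iteration, see \cite{BE} and its references. Regularity has remained the costly step. The proofs known to us either run De Giorgi's scheme \cite{AC,PQR,KLP}, or first establish positivity and then quote the H\"older theory of linear equations with measurable coefficients, as is done in \cite{BFR} for bounded domains. See also \cite{CDS} for expansion of positivity.

\medskip
\noindent{\sc The method.} We replace $-(-\Delta)^{1/2}$ by a difference quotient of the Poisson semigroup. This turns \eqref{eq:main} into an ordinary differential equation, on which we can compute pointwise. A single limit then produces the solution with datum in $L^1$. Evaluating the equation where $|u|$ is largest gives the smoothing effect. Evaluating it at a pair of points that maximizes
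\begin{equation}\label{eq:quotient}
\frac{u(x_1,t)^p}{|x_1-x_2|^\alpha}\,\log\frac{u(x_1,t)}{u(x_2,t)},
\end{equation}
with $\alpha$ small and $p$ large, shows that this quantity is bounded at positive times. Such a bound makes $u$ H\"older continuous, and it also forbids $u$ to vanish at one point unless it vanishes everywhere. The same computation serves for slow, linear and fast diffusion.

To our knowledge the use of \eqref{eq:quotient} is new. The other ideas are borrowed. Approximation by bounded operators is standard \cite{dTEJ}, and our kernel appears in \cite{SdTV}. Decay by evaluation at a maximum is due to C\'ordoba and C\'ordoba \cite{CC}. Two-point arguments for regularity were developed by Ishii and Lions \cite{IL} and, for nonlocal equations, in \cite{KNV,BCI}. The closest one to ours is the propagation of a H\"older seminorm with small exponent for the quasi-geostrophic equation in \cite{CTV}. Small powers of the distance serve as nonlocal barriers in \cite{Sil}. For uniqueness and for strong solutions we follow the plan of \cite{PQRV1}, which rests on \cite{OKC} and \cite{BC}. All the arguments are given in full.

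\medskip
\noindent{\sc Organization.} Section~\ref{sect-prelim} states the results. Existence and the smoothing effect are proved in Section~\ref{sect-exist}, uniqueness in Section~\ref{sect-uniq}, and the remaining properties in Section~\ref{sect-props}. Section~\ref{sect-cont} derives two companion results of \cite{PQRV1}, and Section~\ref{sect-comments} comments on the scope of the proof.

\medskip
\noindent{\sc Notations.} We write $\Omega=\R^N\times(0,\infty)$, with points $(x,y)$, and identify $\Gamma=\partial\Omega$ with $\R^N$. Powers such as $u^m$ and $\psi^{1/m}$ are understood to be odd functions, and $\|\cdot\|_s$ is the norm of $L^s(\R^N)$. We put
$$
\gamma=(m-1+1/N)^{-1},\qquad q=\max\{1,1/m\}.
$$
Constants $c,C>0$ depend only on $N$ and $m$, while $K$ may also depend on $\|f\|_1$. Further dependence is shown by a subscript.

\section{Preliminaries and main results}\label{sect-prelim}

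As in \cite{PQRV1}, the equation is expressed through the harmonic extension $w$ of $u^m$, which should satisfy $\partial_yw=\partial_tu$ on $\Gamma$.

\begin{Definition}\label{def}
A pair $(u,w)$ is a {\rm weak solution} to Problem \eqref{eq:main} if $u\in L^1(\Gamma\times(0,T))$ for all $T$, $u(t)\to f$ in $L^1$ as $t\to0$, $w\in L^1_{loc}(\Omega\times(0,\infty))$, $\nabla w\in L^1_{loc}(\overline\Omega\times(0,\infty))$, $\Tr w=u^m$, and
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\Omega\nabla w\cdot\nabla\varphi=\int_0^\infty\!\!\int_\Gamma u\,\partial_t\varphi
\qquad\mbox{for all }\varphi\in C^1_c(\overline\Omega\times(0,\infty)).
\end{equation}
It is a {\rm weak energy solution} if also $\nabla w\in L^2(\Omega\times(0,T))$ for all $T$. A weak solution is an {\rm $L^1$-energy solution} if $u\in C([0,\infty);L^1(\R^N))$ and $\nabla w\in L^2(\Omega\times(\tau,\infty))$ for all $\tau>0$.
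\end{Definition}

Nothing is required of $w$ near $t=0$ in the last class, which strengthens the uniqueness assertion below. The solution we construct has $w,\nabla w\in L^1_{loc}(\overline\Omega\times[0,\infty))$, so it also satisfies the formulation of \cite{PQRV1}, where test functions reach the initial time.

The main result contains Theorems 2.2--2.6 of \cite{PQRV1}.

\begin{Theorem}\label{th:main}
Let $m>m_*$. For each $f\in L^1(\R^N)$, Problem \eqref{eq:main} has exactly one $L^1$-energy solution. It has the following properties.
\begin{itemize}
\item[\rm(i)] The maps $f\mapsto u(t)$ form a semigroup, and $\int(u(t)-\widetilde u(t))_+$ is nonincreasing for any two solutions.
\item[\rm(ii)] For all $t>0$, $\int u(t)=\int f$ and $\|u(t)\|_\infty\le Ct^{-\gamma}\|f\|_1^{\gamma/N}$.
\item[\rm(iii)] If $f\ge0$ and $f\not\equiv0$, then $u>0$ in $\R^N\times(0,\infty)$. Moreover, $u$ is H\"older continuous in $\R^N\times[\tau,\infty)$ for each $\tau>0$, with norm at most $K_\tau$ and exponent depending only on $N$ and $m$.
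\item[\rm(iv)] The solution is strong: $\partial_tu\in L^\infty((\tau,\infty);L^1(\R^N))$ for all $\tau>0$, and the equation holds almost everywhere. If $m\ne1$, then for a.e.\ $t$
\begin{equation}\label{eq:ut}
\|\partial_tu(t)\|_1\le\frac{2\|f\|_1}{|m-1|\,t}.
\end{equation}
\end{itemize}
\end{Theorem}

The same proof yields Theorems 7.1 and 2.1 of \cite{PQRV1}.

\begin{Theorem}\label{th:further}
{\rm(a)} The map $(m,f)\mapsto u$ is continuous from $(m_*,\infty)\times L^1(\R^N)$ to $C([0,T];L^1(\R^N))$ for every $T$.

{\rm(b)} For any $m>0$ and $f\in L^1(\R^N)\cap L^\infty(\R^N)$ there is exactly one weak energy solution. It is bounded, and $u\in C([0,\infty);L^1(\R^N))$.
\end{Theorem}

The energy condition in (b) is written $w\in L^2(0,T;H^1(\Omega))$ in \cite{PQRV1}. It has to be read as a condition on the gradient, since $w(t)\notin L^2(\Omega)$ already when $N=m=1$ and $\int f\ne0$.

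Besides the Cauchy--Lipschitz, Arzel\`a--Ascoli and Fr\'echet--Kolmogorov theorems, we use three standard facts.

\medskip
\noindent{\sc The Poisson kernel.} The function $P_y(x)=C_N\,y\,(|x|^2+y^2)^{-(N+1)/2}$ has integral one, and convolution with it is the Fourier multiplier $e^{-y|\xi|}$. For $s>0$ the ratio $P_{y+s}/P_y$ lies between $(1+s/y)^{-N}$ and $1+s/y$. From this and by differentiation,
\begin{equation}\label{eq:poisson}
|P_{y+s}-P_y|\le\frac{Ns}{y}P_y,\qquad|\nabla_{x,y}P_y|\le\frac CyP_y.
\end{equation}

\noindent{\sc The trace inequality.} Let $Q\subset\R^N$ be a unit cube, $2\le s<\infty$ and $s(N-1)\le2N$. If $g\in H^1(Q\times(0,1))$ has mean value $\overline g$, then
\begin{equation}\label{eq:trace}
\|\Tr g-\overline g\|_{L^s(Q)}\le C_s\|\nabla g\|_{L^2(Q\times(0,1))}.
\end{equation}

\noindent{\sc Differentiating a maximum.} Let $C_0$ denote the continuous functions vanishing at infinity. If $D\in C^1([0,T);C_0(\R^d))$, then $A(t)=\sup D(\cdot,t)$ is locally Lipschitz. At a time where $A$ is positive and differentiable, the supremum is attained, and $A'(t)=\partial_tD(z,t)$ at every maximum point $z$. Indeed, $A-D(z,\cdot)$ has a minimum at $t$. The same reasoning applies to $\sup|D(\cdot,t)|$.

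\section{Weak solutions}\label{sect-exist}

\subsection{The approximate problem}

Let $0<\varepsilon\le\delta\le1$. We will let $\delta\to0$; the choice of $\varepsilon=\varepsilon(\delta)$ is free until Section~\ref{sect-props}. Put $\rho(x)=(|x|^2+\varepsilon^2)^{1/2}$ and
\begin{gather*}
Lg(x)=\frac{P_\varepsilon*g(x)-g(x)}{\varepsilon}=C_N\int_{\R^N}\frac{g(z)-g(x)}{\rho(z-x)^{N+1}}\,dz,\\
\phi(s)=\sign(s)\big((|s|+\delta)^m-\delta^m\big).
\end{gather*}
The function $\phi$ is odd, increasing and $C^1$. The operator $L$ is symmetric, and $\int Lg=0$ for $g\in L^1$. Since $P_\varepsilon>0$, we have Kato's inequalities
\begin{equation}\label{eq:kato}
\mathbf 1_{\{g>0\}}Lg\le L(g_+),\qquad\sign(g)Lg\le L|g|.
\end{equation}
In the Banach space ${\cal X}=L^1(\R^N)\cap C_0(\R^N)$ we consider the equation
\begin{equation}\label{eq:ode}
\partial_tu=L\phi(u).
\end{equation}

\begin{Lemma}\label{lem:ode}
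Let $m>0$. For each datum in $\cal X$, equation \eqref{eq:ode} has a unique solution in $C^1([0,\infty);{\cal X})$. Its integral is constant, and its $L^1$ and $L^\infty$ norms are nonincreasing. For two solutions, $\int(u-\widetilde u)_+$ is nonincreasing.
\end{Lemma}

\noindent{\it Proof.} The right-hand side is Lipschitz on bounded subsets of $\cal X$, so there is a unique local solution. By \eqref{eq:kato}, $\partial_t(u-\widetilde u)_+\le L\big((\phi(u)-\phi(\widetilde u))_+\big)$. Integrating this inequality and \eqref{eq:ode} gives the assertions on integrals. At a maximum point of $u$ we have $L\phi(u)\le0$, and $-u$ is also a solution, so $\|u\|_\infty$ does not increase. Hence the solution is global. \qed

Let $u_\delta$ be the solution with datum $P_\delta*f$, and let $v_\delta=\phi(u_\delta)$.

\begin{Lemma}\label{lem:smooth}
If $m>m_*$, then $\|u_\delta(t)\|_\infty\le\max\{\delta,\,Ct^{-\gamma}\|f\|_1^{\gamma/N}\}$.
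\end{Lemma}

\noindent{\it Proof.} Take a time at which $M=\|u_\delta\|_\infty$ is differentiable and larger than $\delta$. By symmetry we may assume $M=u_\delta(x)$ for some $x$. Let $R=C(\|f\|_1/M)^{1/N}$. Since $M\le M(0)\le C_N\delta^{-N}\|f\|_1$, we can fix $C$ so that $R\ge\delta\ge\varepsilon$ and $|B_R|\ge4\|f\|_1/M$. By Chebyshev's inequality, $u_\delta\le M/2$ on at least half of $B_R(x)$. The integrand of $Lv_\delta(x)$ is nowhere positive, so
$$
M'=Lv_\delta(x)\le-\frac cR\big(\phi(M)-\phi(M/2)\big)\le-c\,\|f\|_1^{-1/N}M^{m+1/N}.
$$
Thus $(M^{-1/\gamma})'\ge c\|f\|_1^{-1/N}$ as long as $M>\delta$, and we integrate. \qed

We have $|\phi(s)|\le|s|^m$ if $m\le1$, and $|\phi(s)|\le m(|s|+1)^{m-1}|s|$ if $m\ge1$. Therefore, for $m>m_*$,
\begin{equation}\label{eq:h}
\|v_\delta(t)\|_q\le h(t):=K\big(1+t^{-\gamma(m-1)_+}\big),\qquad\mbox{where }\gamma(m-1)_+<1.
\end{equation}

As second component of the approximate solution we take
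$$
w_\delta(\cdot,y,t)=\frac1\varepsilon\int_0^\varepsilon P_{y+s}*v_\delta(t)\,ds.
$$
It is harmonic in $\Omega$, and
\begin{equation}\label{eq:normal}
\partial_yw_\delta=(LP_y)*v_\delta=P_y*\partial_tu_\delta.
\end{equation}

\begin{Lemma}\label{lem:energy}
Let $m>0$ and $E(t)=-\int v_\delta Lv_\delta$. The pair $(u_\delta,w_\delta)$ satisfies \eqref{eq:weak}, the function $E$ is nonincreasing, and for $t\ge0$
\begin{gather}
\int_\Omega|\nabla w_\delta(t)|^2\le E(t),\qquad\int_t^\infty E\le\int_\Gamma|u_\delta(t)|\,(|u_\delta(t)|+1)^m,\label{eq:energy}\\
2\int_t^\infty\!\!\int_\Gamma\phi'(u_\delta)|\partial_tu_\delta|^2\le E(t).\label{eq:energy2}
\end{gather}
If $m>m_*$, then $E(t)\le Kt^{-1}(1+t^{-\gamma m})$.
\end{Lemma}

\noindent{\it Proof.} Let $\omega(\xi)=(1-e^{-\varepsilon|\xi|})/(\varepsilon|\xi|)\le1$. Plancherel's theorem gives
$$
\int_\Omega|\nabla w_\delta|^2=\int|\xi|\,\omega^2|\widehat{v_\delta}|^2\le\int|\xi|\,\omega\,|\widehat{v_\delta}|^2=E.
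$$
Green's formula and \eqref{eq:normal} give \eqref{eq:weak}. With $\Phi(s)=\int_0^s\phi\le|s|(|s|+1)^m$ we have
$$
\frac d{dt}\int\Phi(u_\delta)=-E,\qquad E'=-2\int\partial_tv_\delta\,Lv_\delta=-2\int\phi'(u_\delta)|\partial_tu_\delta|^2.
$$
This proves \eqref{eq:energy} and \eqref{eq:energy2}. For the last assertion use $E(t)\le\frac2t\int_{t/2}^tE$ and Lemma~\ref{lem:smooth}. \qed

\subsection{Existence of a solution}

\begin{Proposition}\label{pro:exist}
Let $m>m_*$ and $f\in L^1(\R^N)$. Every sequence $\delta\to0$ has a subsequence along which $u_\delta\to u$ in $C([0,T];L^1(\R^N))$ for all $T$. With $w=P_y*u^m$, the limit is an $L^1$-energy solution satisfying Theorem {\rm\ref{th:main}(ii)}, and $w,\nabla w\in L^1_{loc}(\overline\Omega\times[0,\infty))$. If also $f\in L^{m+1}(\R^N)$, it is a weak energy solution.
\end{Proposition}

\noindent{\it Proof.} {\sc Step 1. Translations.} By Lemma~\ref{lem:ode},
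$$
\|u_\delta(\cdot+z,t)-u_\delta(\cdot,t)\|_1\le\|f(\cdot+z)-f\|_1.
$$
For translations in time, take $\psi\in C_c^\infty(\R^N)$ and $g=\phi^{-1}(\psi)$. Writing $L\psi$ with second differences shows that $\|L\psi\|_1\le C_\psi$, uniformly in $\varepsilon$. By \eqref{eq:kato}, $\partial_t|u_\delta-g|\le L|v_\delta-\psi|+|L\psi|$. Hence
\begin{equation}\label{eq:time}
\|u_\delta(t+s)-u_\delta(t)\|_1\le\|u_\delta(s)-u_\delta(0)\|_1\le2\|P_\delta*f-g\|_1+C_\psi s.
\end{equation}
As $\delta\to0$ the last norm tends to $\|f-\psi^{1/m}\|_1$, which can be made arbitrarily small. So the sequence is equicontinuous in time, with values in $L^1$.

{\sc Step 2. Tails.} We use a weight in the manner of \cite{BV}. Let $\zeta=P_R/P_R(0)$. Then $0<\zeta\le1$, $\zeta\le1/2$ outside $B_R$, and $|L\zeta|\le N\zeta/R$ by \eqref{eq:poisson}. From \eqref{eq:kato}, \eqref{eq:h} and H\"older's inequality,
$$
\frac d{dt}\int|u_\delta|(1-\zeta)\le\frac NR\int|v_\delta|\,\zeta\le CR^{N-1-N/q}\,h(t).
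$$
The exponent is negative because $m>m_*$, and the data converge in $L^1$. Thus $\int_{|x|>R}|u_\delta|\to0$ as $R\to\infty$, uniformly along the sequence and for $t\le T$. The theorems of Fr\'echet--Kolmogorov and Arzel\`a--Ascoli now provide the subsequence. Property (ii) and the bound $\|u^m(t)\|_q\le h(t)$ pass to the limit.

{\sc Step 3. The equation.} For $t\ge\tau>0$ the functions $v_\delta(t)$ are uniformly bounded and converge in measure to $u^m(t)$. So $w_\delta\to w$ pointwise and boundedly for such times. By \eqref{eq:energy}, $\nabla w_\delta\rightharpoonup\nabla w$ in $L^2(\Omega\times(\tau,\infty))$, and \eqref{eq:weak} follows. If $f\in L^{m+1}$, the bound \eqref{eq:energy} is uniform also at $t=0$.

Finally let $t<1<R$ and $s=t^{1+\gamma m}$. We have $\int_{B_R}P_y*|u^m(t)|\le C_Rh(t)$ for every $y$. Using Lemma~\ref{lem:energy} and the Cauchy--Schwarz inequality for $y<s$, and \eqref{eq:poisson} for $y>s$, we get
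$$
\int_{B_R\times(0,R)}\big(|w(t)|+|\nabla w(t)|\big)\le K_R+C_R\,h(t)\big(1+\log(R/s)\big).
$$
This is integrable over $0<t<1$. \qed

\section{Uniqueness}\label{sect-uniq}

We use the argument of Oleinik, Kalashnikov and Chzhou \cite{OKC}, with the truncations
$$
\theta_j(s)=\sign(s)\min\{(|s|-1/j)_+,\,j\},\qquad j=1,2,\dots
$$

\begin{Lemma}\label{lem:uniq}
For $m>0$ and $f\in L^1(\R^N)$ there is at most one weak energy solution.
\end{Lemma}

\noindent{\it Proof.} Let $(U,W)$ be the difference of two of them, and let $Z(t)=\int_0^t\nabla W\in L^2(\Omega)$. By \eqref{eq:weak}, for a.e.\ $t$,
\begin{equation}\label{eq:integrated}
\int_\Omega Z(t)\cdot\nabla\psi=-\int_\Gamma U(t)\,\psi
\end{equation}
for all $\psi\in C_c^1(\overline\Omega)$. By reflection and mollification, this extends to bounded $\psi\in H^1(\Omega)$ with bounded support.

Let $g=\theta_j(W(t))$, and let $\chi_R=\chi(\cdot/R)$, where $\chi\ge0$ is a smooth cut-off in $\R^{N+1}$, equal to $1$ on $B_1$ and supported in $B_2$. Since $U\Tr g\ge0$, we obtain $\int Z\cdot\nabla(\chi_Rg)\le0$. The trace of $g$ is bounded and vanishes outside a set of finite measure, so it lies in $L^2$. Integration along vertical lines gives
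$$
\int_{\R^N\times(0,2R)}g^2\le4R\int_\Gamma g^2+4R^2\int_\Omega|\nabla g|^2.
$$
Thus $g\nabla\chi_R$ is bounded in $L^2(\Omega)$ for $R\ge1$. It vanishes on $B_R$, so it tends weakly to zero. Letting $R\to\infty$ and then $j\to\infty$, we find
$$
\frac12\frac d{dt}\int_\Omega|Z|^2=\int_\Omega Z\cdot\nabla W\le0.
$$
Hence $Z=0$. Then $U=0$ by \eqref{eq:integrated}, and $W=0$ because its gradient and its trace vanish. \qed

\noindent{\it Proof of uniqueness and of Theorem {\rm\ref{th:main}(i)}.} Let $(u,w)$ be any $L^1$-energy solution. We claim that $u(\tau)\in L^{m+1}$ for a.e.\ $\tau>0$. Since $m>m_*$, the exponent $s=q+1$ is allowed in \eqref{eq:trace}. On at least half of a unit cube $Q$ we have $|u(\tau)|\le2\|u(\tau)\|_{L^1(Q)}$. This bounds the mean value in \eqref{eq:trace}, and yields
$$
\|u^m(\tau)\|_{L^s(Q)}\le C\|\nabla w(\tau)\|_{L^2(Q\times(0,1))}+C\|u(\tau)\|_{L^1(Q)}^m.
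$$
Raise this to the power $s$ and sum over a tiling of $\R^N$. The sum is finite, since $s\ge2$ and $ms\ge m+1$. So $u(\tau)\in L^1\cap L^{ms}\subset L^{m+1}$.

Now take two $L^1$-energy solutions, and a time $\tau$ at which both lie in $L^{m+1}$. Apply Proposition~\ref{pro:exist} to the data $u(\tau)$ and $\widetilde u(\tau)$ along a common subsequence. By Lemma~\ref{lem:uniq} the resulting pairs are the given solutions, shifted by $\tau$. Lemma~\ref{lem:ode} therefore gives
$$
\int(u(t)-\widetilde u(t))_+\le\int(u(\tau)-\widetilde u(\tau))_+,\qquad t\ge\tau.
$$
By continuity this holds for all $\tau\ge0$. Hence $f$ determines $u$, and also $w=P_y*u^m$. The semigroup property follows from uniqueness. \qed

In particular the whole family $u_\delta$ converges to $u$, whatever the choice of $\varepsilon(\delta)$.

\section{Properties of the solutions}\label{sect-props}

\subsection{Positivity and regularity}

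We first note that small powers of $\rho$ are almost supersolutions.

\begin{Lemma}\label{lem:power}
For $0<\alpha<1$ we have $L\rho^\alpha\le\eta(\alpha)\rho^{\alpha-1}$, where
$$
\eta(\alpha)=C_N\int_{\R^N}\frac{(1+|z|^2)^{\alpha/2}-1}{|z|^{N+1}}\,dz\longrightarrow0\quad\mbox{as }\alpha\to0.
$$
\end{Lemma}

\noindent{\it Proof.} The mean of $\rho(x+z)^2$ and $\rho(x-z)^2$ is $\rho(x)^2+|z|^2$. By concavity, the mean of $\rho(x\pm z)^\alpha$ is at most $(\rho(x)^2+|z|^2)^{\alpha/2}$. Insert this in $L\rho^\alpha(x)$, use $\rho(z)\ge|z|$, and rescale $z$ by $\rho(x)$. The limit follows by dominated convergence. \qed

Let $f\ge0$, so that $u_\delta\ge0$. The function $V=(u_\delta+\delta)^m=v_\delta+\delta^m$ satisfies
\begin{equation}\label{eq:logV}
V\ge\delta^m,\qquad\partial_t\log V=mV^{-1/m}LV.
\end{equation}
The next estimate is the core of the paper. The difficulty is that the coefficient $V^{-1/m}$ differs at the two points being compared. The weight $V^k$ compensates for this when the two values of $V$ are comparable, and the logarithm produces an exponential gain when they are not.

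\begin{Proposition}\label{pro:two}
Let $m>0$. There are $\alpha\in(0,1)$, $k\ge\max\{1,1/m\}$ and $c>0$, depending only on $N$ and $m$, with the following property. If $0\le f\in L^1(\R^N)$ and $\varepsilon$ is small enough, depending also on $\delta$ and $f$, then
$$
A(t)=\sup_{x_1,x_2\in\R^N}\frac{V(x_1,t)^k}{\rho(x_1-x_2)^\alpha}\,\log\frac{V(x_1,t)}{V(x_2,t)}
$$
satisfies, for a.e.\ $t>0$,
\begin{equation}\label{eq:A}
A'\le-c\,\|V(t)\|_\infty^{\,1-1/m-k/\alpha}\,A^{1+1/\alpha}.
\end{equation}
\end{Proposition}

\noindent{\it Proof.} {\sc Step 1. The constants.} Let $\nu=(1-1/m)_+<1$ and $c_0=4^{-N-1}C_N|B_1|$. Fix $\alpha$ so small that $\eta=\eta(\alpha)\le c_0(1-\nu)/3$. Since $e^\ell-1\ge e^\ell-e^{\nu\ell}\ge(1-\nu)\ell e^{\nu\ell}$,
\begin{equation}\label{eq:c1}
c_0(e^\ell-1)\ge3\eta\,\ell e^{\nu\ell}\qquad\mbox{for }\ell\ge0.
\end{equation}
Define $\lambda\in(0,1/2)$ by $(2\lambda)^\alpha=(1-\nu)/2$. As $(1+\nu)/2>\nu$, there is $\ell_0\ge1$ such that
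\begin{equation}\label{eq:c2}
c_0\lambda^N\big(e^{(1+\nu)\ell/2}-1-\ell\big)\ge3\eta\,\ell^{1+1/\alpha}e^{\nu\ell}\qquad\mbox{for }\ell\ge\ell_0.
\end{equation}
Finally put $k=1+e^{\ell_0/m}/m$, so that
\begin{equation}\label{eq:c3}
1+k\ell\ge e^{\ell/m}\qquad\mbox{for }0\le\ell\le\ell_0.
\end{equation}

{\sc Step 2. Two barriers.} Since $V-\delta^m\in C^1([0,\infty);C_0)$, the expression under the supremum is a $C^1$ function of $t$ with values in $C_0(\R^{2N})$. Fix a time at which $A$ is differentiable. If $A=0$ then $A'=0$, so assume $A>0$. Take a maximizing pair $(x_1,x_2)$ and write
\begin{gather*}
a=V(x_1),\qquad b=V(x_2),\qquad\ell=\log(a/b)>0,\qquad\kappa=1+k\ell,\\
r=\rho(x_1-x_2),\qquad\sigma_i(z)=\big(\rho(z-x_i)/r\big)^\alpha.
\end{gather*}
Thus $A=a^k\ell r^{-\alpha}$ and $\sigma_1(x_2)=\sigma_2(x_1)=1$.

Comparison with the pair $(z,x_2)$ gives $F(V(z))\le F(a)\sigma_2(z)$, where $F(s)=s^k(\log(s/b))_+$. The function $F$ is convex, so $F'(a)(V-a)\le F(a)(\sigma_2-1)$. As $F(a)/F'(a)=a\ell/\kappa$, this says that
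$$
G:=a+\frac{a\ell}\kappa(\sigma_2-1)-V\ge0,\qquad G(x_1)=0.
$$
Comparison with the pair $(x_1,z)$ gives
\begin{equation}\label{eq:lower}
V\ge b\,e^{\ell(1-\sigma_1)},
\end{equation}
and hence, since $e^s\ge1+s$,
$$
H:=V-b+b\ell(\sigma_1-1)\ge0,\qquad H(x_2)=0.
$$
The numbers $X=rLG(x_1)/b$ and $Y=rLH(x_2)/b$ are therefore nonnegative. By Lemma~\ref{lem:power},
$$
rLV(x_1)\le\frac{a\ell}\kappa\,\eta-bX,\qquad rLV(x_2)\ge bY-b\ell\eta.
$$
Differentiating the maximum and using \eqref{eq:logV}, we obtain
\begin{equation}\label{eq:derivative}
\begin{aligned}
\frac{r\ell}m\,\frac{A'}A&=\kappa a^{-1/m}\,rLV(x_1)-b^{-1/m}\,rLV(x_2)\\
&\le b^{1-1/m}\big[\,2\eta\,\ell e^{\nu\ell}-\kappa e^{-\ell/m}X-Y\,\big].
\end{aligned}
\end{equation}

{\sc Step 3. The bracket is negative.} On $B_{3r}(x_1)$ both $\rho(\cdot-x_1)$ and $\rho(\cdot-x_2)$ are at most $4r$. Consequently
$$
X\ge\frac{c_0}{b\,|B_r|}\int_{B_{3r}(x_1)}G,\qquad Y\ge\frac{c_0}{b\,|B_r|}\int_{B_{3r}(x_1)}H.
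$$

Suppose first that $\ell\le\ell_0$. On $B_{3r}(x_1)\setminus B_{2r}(x_1)$ we have $\sigma_1,\sigma_2\ge1$, and so $G+H\ge a-b$. By \eqref{eq:c3} and \eqref{eq:c1},
$$
\kappa e^{-\ell/m}X+Y\ge X+Y\ge c_0(e^\ell-1)\ge3\eta\,\ell e^{\nu\ell}.
$$

Suppose next that $\ell>\ell_0$, and assume for now that in this case
\begin{equation}\label{eq:scale}
\varepsilon\le\lambda r.
\end{equation}
On $B_{\lambda r}(x_1)$ we then have $\sigma_1\le(2\lambda)^\alpha=(1-\nu)/2$. By \eqref{eq:lower} and \eqref{eq:c2},
$$
Y\ge c_0\lambda^N\big(e^{(1+\nu)\ell/2}-1-\ell\big)\ge3\eta\,\ell^{1+1/\alpha}e^{\nu\ell}.
$$

In both cases the bracket in \eqref{eq:derivative} is at most $-\eta\,\ell e^{\nu\ell}(\ell/\ell_0)^{1/\alpha}$. Since $b^{1-1/m}e^{\nu\ell}\ge a^{1-1/m}$, it follows that
$$
\frac{A'}A\le-c\,a^{1-1/m}\,\frac{\ell^{1/\alpha}}r=-c\,a^{1-1/m-k/\alpha}A^{1/\alpha}.
$$
The last exponent of $a$ is negative, so this gives \eqref{eq:A}.

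{\sc Step 4. The choice of $\varepsilon$.} The function $\log V(\cdot,0)=m\log(P_\delta*f+\delta)$ is bounded, Lipschitz and independent of $\varepsilon$, and $\rho(x)\ge|x|$. Hence $A(0)<A_0$ for a number $A_0$ independent of $\varepsilon$. Take $\varepsilon\le\delta$ with $\varepsilon^\alpha\le\lambda^\alpha\delta^{mk}/A_0$. As long as $A\le A_0$, a maximizing pair with $\ell>\ell_0\ge1$ has
$$
r^\alpha=a^k\ell/A\ge\delta^{mk}/A_0,
$$
which implies \eqref{eq:scale}. So \eqref{eq:A} holds, and $A$ does not increase, as long as $A\le A_0$. Therefore $A$ never reaches $A_0$. \qed

\noindent{\it Proof of Theorem {\rm\ref{th:main}(iii)}.} Choose $\varepsilon(\delta)$ as above. By Lemma~\ref{lem:smooth}, $V\le K_\tau$ for $t\ge\tau/2$. Integrating \eqref{eq:A} from $\tau/2$ gives $A(t)\le K_\tau$ for $t\ge\tau$, whatever the value of $A(\tau/2)$. Put $p=mk\ge1$, fix $t\ge\tau$, and let $\delta\to0$ along a sequence for which $u_\delta(t)$ converges almost everywhere. For $x_1,x_2$ outside a null set, with $u(x_1,t)>0$, we get
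\begin{equation}\label{eq:key}
u(x_2,t)\ge u(x_1,t)\exp\Big(-\frac{K_\tau|x_1-x_2|^\alpha}{u(x_1,t)^p}\Big).
\end{equation}
Such a point $x_1$ exists by conservation of mass. So $u(\cdot,t)$ has a positive lower bound on every ball.

For $a\ge b>0$ we have $(a-b)^p\le a^p-b^p\le p\,a^p\log(a/b)$. Thus \eqref{eq:key} also shows that $u(\cdot,t)$ has a representative with
$$
|u(x_1,t)-u(x_2,t)|\le K_\tau|x_1-x_2|^\beta,\qquad\beta=\alpha/p<1.
$$
It follows that $\|u(t)-P_R*u(t)\|_\infty\le K_\tau R^\beta$. On the other hand, \eqref{eq:normal} and \eqref{eq:poisson} give $\|P_R*(u(t)-u(s))\|_\infty\le K_\tau|t-s|/R$ for $s,t\ge\tau$. Taking $R=|t-s|^{1/2}$, we conclude that $u$ is H\"older continuous in $\R^N\times[\tau,\infty)$ with exponent $\beta/2$. \qed

\subsection{Strong solutions}

\noindent{\it Proof of Theorem {\rm\ref{th:main}(iv)}.} If $m=1$, uniqueness gives $u=P_t*f$, and $\|\partial_tu\|_1\le N\|f\|_1/t$ by \eqref{eq:poisson}.

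Let $m\ne1$. We use the scaling argument of \cite{BC}. For $\mu>0$, the solution with datum $\mu f$ is $\mu u(x,\mu^{m-1}t)$. Contraction then gives $\|u(\mu^{m-1}t)-u(t)\|_1\le2|\mu-1|\,\|f\|_1$, whence
\begin{equation}\label{eq:quot}
\limsup_{s\to0}\frac{\|u(t+s)-u(t)\|_1}{|s|}\le\frac{2\|f\|_1}{|m-1|\,t}.
\end{equation}

It remains to see that $\partial_tu$ is a function. For $t\ge\tau$, the coefficient $\phi'(u_\delta)$ is uniformly bounded away from zero if $m<1$, and uniformly bounded if $m>1$. So \eqref{eq:energy2} bounds $\partial_tu_\delta$ in the first case, and $\partial_tv_\delta$ in the second, in $L^2(\R^N\times(\tau,\infty))$. With $n=\max\{m,1\}$ we conclude that $\partial_t(u^n)$ belongs to this space. The truncation $\theta_j(u)$ is a Lipschitz function of $u^n$, so
$$
\partial_t\theta_j(u)=g\,\mathbf 1_{\{1/j<|u|<j+1/j\}},\qquad g:=\frac{\partial_t(u^n)}{n|u|^{n-1}}\,\mathbf 1_{\{u\ne0\}}.
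$$
As $\theta_j$ is $1$-Lipschitz, Fatou's lemma bounds $\|\partial_t\theta_j(u(t))\|_1$ by the right-hand side of \eqref{eq:quot} for a.e.\ $t$. By monotone convergence, $\|g(t)\|_1$ obeys the same bound. Dominated convergence now gives $\partial_tu=g$, and with it \eqref{eq:ut}.

Finally, for all $m>m_*$ the limit of \eqref{eq:normal} is $\partial_yw=P_y*\partial_tu$. Letting $y\to0$ shows that $-(-\Delta)^{1/2}u^m=\partial_yw|_{y=0}$ exists and equals $\partial_tu$ almost everywhere. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Continuous dependence and bounded data}\label{sect-cont}

\noindent{\it Proof of Theorem {\rm\ref{th:further}}.} (a) By contraction we may keep $f$ fixed. Let $m_i\to m>m_*$. Choose $\delta_i\to0$ so that, for the exponent $m_i$, the approximation $u_{\delta_i}$ is within $1/i$ of the solution in $C([0,T];L^1)$. The estimates of Section~\ref{sect-exist} are uniform for exponents in a compact subset of $(m_*,\infty)$, and the corresponding functions $\phi(s)$ converge locally uniformly to $s^m$. Hence the proof of Proposition~\ref{pro:exist} applies to this sequence. It is relatively compact, and each limit point is an $L^1$-energy solution with exponent $m$ and datum $f$. Uniqueness gives the convergence.

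(b) Uniqueness is Lemma~\ref{lem:uniq}. For existence, replace Lemma~\ref{lem:smooth} by the bound $|u_\delta|\le\|f\|_\infty$. Step 1 of Proposition~\ref{pro:exist} holds for all $m>0$, and gives a subsequence converging in $C([0,T];L^1_{loc})$ for all $T$. By Fatou's lemma and \eqref{eq:time}, the limit belongs to $C([0,\infty);L^1)$. As in Step 3, $w_\delta\to P_y*u^m$ boundedly, and \eqref{eq:energy} with $t=0$ shows that the limit is a weak energy solution. \qed

\section{Comments}\label{sect-comments}

\noindent{\sc The critical exponent.} The condition $m>m_*$ enters in three places: the integration in Lemma~\ref{lem:smooth}, the tail estimate, and the exponent in the trace inequality. Proposition~\ref{pro:two} does not need it.

\medskip
\noindent{\sc Scope.} The two-point argument requires a nonnegative solution in the whole space. It does not recover the continuity of sign-changing solutions for $m>1$, which \cite{PQRV1} quotes from \cite{AC} in a remark outside its theorems. Nor does it replace the local theory for measurable kernels in \cite{KLP}.

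\begin{thebibliography}{99}

\bibitem{AC} I. Athanasopoulos, L. A. Caffarelli, Continuity of the temperature in boundary heat control problems, \emph{Adv. Math.} 224 (2010), 293--315.

\bibitem{BCI} G. Barles, E. Chasseigne, C. Imbert, H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations, \emph{J. Eur. Math. Soc.} 13 (2011), 1--26.

\bibitem{BC} Ph. B\'enilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BE} M. Bonforte, J. Endal, Nonlocal nonlinear diffusion equations. Smoothing effects, Green functions, and functional inequalities, arXiv:2205.06850.

\bibitem{BFR} M. Bonforte, A. Figalli, X. Ros-Oton, Infinite speed of propagation and regularity of solutions to the fractional porous medium equation in general domains, \emph{Comm. Pure Appl. Math.} 70 (2017), 1472--1508.

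\bibitem{BV} M. Bonforte, J. L. V\'azquez, Quantitative local and global a priori estimates for fractional nonlinear diffusion equations, \emph{Adv. Math.} 250 (2014), 242--284.

\bibitem{BPQ} M.-E.-M. Boudaoud, A. de Pablo, F. Quir\'os, Fractional very fast diffusion equations in Lebesgue spaces: uniqueness and smoothing effects, arXiv:2609.12703.

\bibitem{CDS} F. M. Cassanello, F. De Filippis, C. Stanko, Integral Harnack inequality and expansion of positivity for fractional porous medium equation, arXiv:2609.18809.

\bibitem{CTV} P. Constantin, A. Tarfulea, V. Vicol, Long time dynamics of forced critical SQG, \emph{Comm. Math. Phys.} 335 (2015), 93--141.

\bibitem{CC} A. C\'ordoba, D. C\'ordoba, A maximum principle applied to quasi-geostrophic equations, \emph{Comm. Math. Phys.} 249 (2004), 511--528.

\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

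\bibitem{KLP} K. Kim, H.-S. Lee, H. Prasad, Local H\"older regularity for nonlocal porous media and fast diffusion equations with general kernel, arXiv:2504.15735.

\bibitem{KNV} A. Kiselev, F. Nazarov, A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, \emph{Invent. Math.} 167 (2007), 445--453.

\bibitem{OKC} O. A. Oleinik, A. S. Kalashnikov, Y.-L. Chzhou, The Cauchy problem and boundary problems for equations of the type of non-stationary filtration, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 22 (1958), 667--704.

\bibitem{PQR} A. de Pablo, F. Quir\'os, A. Rodr\'{\i}guez, Nonlocal filtration equations with rough kernels, \emph{Nonlinear Anal.} 137 (2016), 402--425.

\bibitem{PQRV1} A. de Pablo, F. Quir\'os, A. Rodr\'{\i}guez, J. L. V\'azquez, A fractional porous medium equation, \emph{Adv. Math.} 226 (2011), 1378--1409; arXiv:1001.2383.

\bibitem{PQRV2} A. de Pablo, F. Quir\'os, A. Rodr\'{\i}guez, J. L. V\'azquez, A general fractional porous medium equation, \emph{Comm. Pure Appl. Math.} 65 (2012), 1242--1284.

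\bibitem{Sil} L. Silvestre, H\"older estimates for solutions of integro-differential equations like the fractional Laplace, \emph{Indiana Univ. Math. J.} 55 (2006), 1155--1174.

\bibitem{SdTV} D. Stan, F. del Teso, J. L. V\'azquez, Existence of weak solutions for a general porous medium equation with nonlocal pressure, arXiv:1609.05139.

\bibitem{dTEJ} F. del Teso, J. Endal, E. R. Jakobsen, Uniqueness and properties of distributional solutions of nonlocal equations of porous medium type, \emph{Adv. Math.} 305 (2017), 78--143.

\end{thebibliography}

\end{document}
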